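\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CC}{\mathfrak C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Restriction for hyperbolic surfaces: a short proof]{A short proof of Fourier restriction for smooth hyperbolic surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buschenhenke, M\"uller and Vargas, and of Guo and Oh, that the Fourier extension operator of a compact piece of a sufficiently smooth hyperbolic surface maps $L^q$ to $L^p$ for $p>13/4$ and $p>2q'$. We use polynomial partitioning, but reduce both of its geometric steps to factoring a polynomial in one variable. For the exceptional frequency sets, this is achieved by passing to the Legendre transform. For the tubes near the wall, it is achieved by a new definition of tangency.
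\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S\subset\R^3$ be a surface with surface measure $d\sigma$, and let $S_c\subset S$ be compact. In its adjoint form, Stein's restriction problem is to decide for which exponents
\begin{equation}\label{ext}
\Big\|\int_{S_c}f(\xi)e^{ix\cdot\xi}\,d\sigma(\xi)\Big\|_{L^p(\R^3)}\le C\|f\|_{L^q(S_c)}.
\end{equation}
If the Gaussian curvature does not vanish, the expected range is $p>3$, $p\ge 2q'$. For positive curvature, Guth \cite{Gu16} reached $p>13/4$ by polynomial partitioning, and Wang and Wu \cite{WW} reached $p>22/7$. The range $p=q>3$ has been announced in \cite{OA}.

\smallskip
A \emph{hyperbolic} surface, i.e., one of strictly negative Gaussian curvature, may contain line segments, along which the usual orthogonality fails. For the saddle, Lee \cite{Lee} and Vargas \cite{Va} obtained $p>10/3$, and Cho and Lee \cite{CL} and Kim \cite{Kim} obtained $p>13/4$. The latter range was extended to all hyperbolic surfaces by Buschenhenke, M\"uller and Vargas \cite{BMV} and by Guo and Oh \cite{GO}. More recently, refined decoupling and the incidence estimates of \cite{WW} have led to $p>22/7$, in work of Demeter and Wu \cite{DW} for the saddle and of Guo, Liu and Xi \cite{GLX} in general. The line $p=2q'$ is studied by Craig and Stovall \cite{CS}.

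\smallskip
The purpose of this article is to give a simpler proof of the main theorem of \cite{BMV}.

\begin{thm}\label{main1}
Let $p>13/4$ and $p>2q'$. There is an integer $M=M(p,q)$ such that \eqref{ext} holds for every compact subset $S_c$ of every embedded hyperbolic surface $S\subset\R^3$ of class $C^M$.
\end{thm}

As in \cite{BMV}, we prove a uniform version. Put $\Sigma:=[-1,1]^2$ and $H:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\mathcal H^M$ be the class of real $\phi\in C^M(2\Sigma)$ with $\|D^2\phi-H\|\le1/2$ and $|\partial^\alpha\phi|\le10$ for $|\alpha|\le M$. It contains the class ${\rm Hyp}^M$ of \cite{BMV}. Write
$$
\mathcal E_\phi f(x):=\int f(z)e^{ix\cdot(z,\phi(z))}\,dz .
$$

\begin{thm}\label{main2}
Let $p>13/4$ and $p>2q'$. There are $M$ and $C$, depending only on $p$ and $q$, such that $\|\mathcal E_\phi f\|_{L^p(\R^3)}\le C\|f\|_q$ for all $\phi\in\mathcal H^M$ and $f\in L^q(\Sigma)$.
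\end{thm}

Theorem \ref{main1} follows, since $S_c$ is covered by finitely many affine images of such graphs over $\Sigma$. The main work lies in the following local estimate. Throughout, $p_0:=13/4$.

\begin{thm}\label{local}
Let $q>13/5$, $\ve>0$ and $M\ge3+6/\ve$. For all $\phi\in\mathcal H^M$, all $f$ supported in $\frac32\Sigma$ and all cubes $B$ of side $R\ge1$,
\begin{equation}\label{localest}
\|\mathcal E_\phi f\|_{L^{p_0}(B)}\le C_{q,\ve}R^\ve\|f\|_q .
\end{equation}
\end{thm}

To deduce Theorem \ref{main2}, let $p<\infty$ and choose $p_1\in(p_0,p)$ with $p_1q'/p<13/8$. Then choose $q_1\in(13/5,p_0]$ with $q_1'\ge p_1q'/p$. Theorem \ref{local} and Tao's $\ve$-removal lemma (Lemma \ref{removal}) give a uniform $L^{q_1}(\Sigma)\to L^{p_1}(\R^3)$ bound once $M$ is large. Interpolation with the trivial $L^1\to L^\infty$ bound gives an $L^{q_2}\to L^p$ bound with $q_2'=q_1'p/p_1\ge q'$. As $q_2\le q$, Theorem \ref{main2} follows.

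\smallskip
Two observations account for the simplification.

(1) We parametrize the surface by its normals, and approximate the \emph{Legendre transform} $\psi$ of $\phi$, rather than $\phi$, by a polynomial. Coplanar tubes then correspond to points of a straight line $\ell$, and their $L^4$ orthogonality is governed by the one-variable polynomial $(\psi|_\ell)''$. Either this polynomial is small everywhere, and the strip around $\ell$ can be rescaled, or it is small on only boundedly many caps. This dichotomy, at a single scale, replaces the hyperbolic factorization, the level set theorem and the rectangles of variable length in \cite{BMV}, and the hierarchy of scales in \cite{GO}.

(2) We call a tube tangent to the zero set of $P$ at those heights which are far from the roots of the polynomials $\partial^\beta P$ restricted to its axis. The required properties of tangent and transversal tubes then have short elementary proofs. In particular, we need neither non-singular varieties nor the algebraic geometry of \cite{Gu16}, on which the earlier proofs rest.

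\smallskip
The remaining ideas are borrowed. The partitioning scheme and its exponents are Guth's \cite{Gu16}. The broad--narrow method is from \cite{BG}, and our broad part is a pointwise variant of the broad norm in \cite{Gu18}. Cells are cut into smaller cubes as in \cite{HR}. The reduction to polynomials and the use of boundedly overlapping flat strips follow \cite{GO}, and the inclusion--exclusion step follows \cite{BMV}. A condition on the maximal curvature along a curve, related to our notion of flatness, appears in \cite{CS}. We also use the $L^4$ argument of Fefferman and C\'ordoba and, as Guth does, Wolff's hairbrush argument \cite{Wo}. All of these steps are proved below. Apart from textbook facts, the only result that we quote is the partitioning theorem, Theorem \ref{partition}.

\bigskip
\noindent\textsc{Outline of the paper:} Section \ref{aux} contains the facts on polynomials and tubes. Section \ref{geo} introduces the Legendre parametrization, rescaling and flat lines. In Section \ref{broad} we define the broad part and prove the geometric lemma. Section \ref{red} reduces Theorem \ref{local} to an estimate for the broad part, which is proved in Section \ref{proof}. The appendix recalls the proof of $\ve$-removal.

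\bigskip
\noindent\textsc{Convention:} We write $x=(x',x_3)\in\R^2\times\R$. Squares and cubes have sides parallel to the axes. The notation $X\lesssim Y$, or $X=O(Y)$, means $|X|\le CY$. Constants may depend on the exponents and on the degree bound $d$ fixed in Section \ref{geo}, but never on $\psi$, $f$, $K$ or $R$. Translating $x$ only multiplies $f$ by a unimodular function, so the position of a cube is immaterial.

\section{Auxiliary results}\label{aux}

We write $Z(P)$ for the real zero set of a polynomial $P$.

\begin{thm}[{Guth--Katz \cite{GK}; in this form \cite[Theorem 1.4]{Gu16}}]\label{partition}
Let $0\le\mu\in L^1(\R^3)$ and $D\ge1$. There is a polynomial $P\ne0$ of degree at most $D$ such that $\R^3\setminus Z(P)$ is a union of $O(D^3)$ disjoint open sets $O_i$, called cells, with $\int_{O_i}\mu\lesssim D^{-3}\int\mu$. The constants are absolute.
\end{thm}

The next lemma is immediate from the factorization of $g$ into linear factors.

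\begin{lemma}\label{poly}
Let $g$ be a polynomial of degree at most $n$ in one variable. If $t\in\R$ has distance at least $\rho$ from all complex roots of $g$, then
$$
|g'(t)|\le\frac n\rho|g(t)|\qquad\text{and}\qquad|g(s)|\le\Big(1+\frac{|s-t|}\rho\Big)^n|g(t)|\quad(s\in\R).
$$
\end{lemma}

Fix $0<w<\rho$ and put $\kappa:=w/\rho$. A \emph{tube} is a set
$$
T=\{x:|x'-a_T-x_3u_T|\le w\},\qquad|u_T|\le2,
$$
with \emph{slope} $u_T$ and \emph{axis} $l_T(t):=(a_T+tu_T,t)$. Let $P\neq0$ be a polynomial on $\R^3$ of degree at most $D$, and let $W:=\{x:\dist(x,Z(P))\le w\}$ be its \emph{wall}. Let $Z_T\subset\mathbb C$ be the set of roots of those polynomials $(\partial^\beta P)\circ l_T$, $|\beta|\le D$, which do not vanish identically.

\begin{defn}
Let $B$ be a cube of side $\rho$, and let $I$ be its projection to the $x_3$-axis. A tube $T$ which meets $B\cap W$ is \emph{tangent in $B$} if $\dist(I,Z_T)\ge\rho$, and \emph{transversal in $B$} otherwise.
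\end{defn}

\begin{lemma}\label{tubes}
Let $\kappa$ be sufficiently small in terms of $D$. Then the following hold, with constants depending only on $D$.
\begin{enumerate}
\item[(a)] A tube is transversal in only $O(1)$ cubes of a grid of side $\rho$.
\item[(b)] Let $Q\subset B$ be a cube of side at most $w$ which meets $W$. The slopes of the tubes which are tangent in $B$ and meet $Q$ lie within $O(\kappa)$ of one line in $\R^2$.
\item[(c)] Let $T_0$ be a tube. Consider the tubes $T$ which are tangent in $B$ and satisfy $|l_T(t_T)-l_{T_0}(t_T)|\le10w$ for some $t_T\in I$. Their slopes can be covered by $O(\kappa^{-1}\log\kappa^{-1})$ discs of radius $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $Z_T$ has $O(1)$ elements, and $T$ meets $O(1)$ cubes in each horizontal layer of the grid.

\smallskip
(b) For a scalar or vector polynomial $G$ of degree at most $D$, put
$$
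\|G\|_x:=\max_\beta w^{|\beta|}|\partial^\beta G(x)| .
$$
By Taylor's formula, $\|G\|_x\lesssim\|G\|_y$ whenever $|x-y|\lesssim w$. Moreover,
\begin{equation}\label{zero}
0<\|P\|_y\le w\|\nabla P\|_y\qquad\text{for }y\in Z(P).
\end{equation}
Fix $y\in Z(P)$ within $w$ of $Q$, and a multi-index $\beta$ for which $n:=w^{|\beta|}\partial^\beta\nabla P(y)$ has length $\|\nabla P\|_y$. Let $T$ be tangent in $B$ and meet $Q$ at height $t$, and put $v:=(u_T,1)$. Lemma \ref{poly}, applied to every derivative of $P$ along $l_T$, gives $\|v\cdot\nabla P\|_{l_T(t)}\le D\rho^{-1}\|P\|_{l_T(t)}$. Since $|l_T(t)-y|\lesssim w$, we obtain
$$
|u_T\cdot n'+n_3|\le\|v\cdot\nabla P\|_y\lesssim\rho^{-1}\|P\|_y\le\kappa|n| .
$$
If such a tube exists, this forces $|n'|\gtrsim|n|$, and $u_T$ lies within $O(\kappa)$ of the line $\{u:u\cdot n'+n_3=0\}$.

\smallskip
(c) Let $T$ be tangent in $B$. By \eqref{zero}, the inequality
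\begin{equation}\label{near}
\|P\|_x\lesssim w\|\nabla P\|_x
\end{equation}
holds at some point of $l_T(I)$. By Lemma \ref{poly}, each $|\partial^\beta P|$ varies by a factor of at most $2^D$ along $l_T(I)$. Hence $T\cap\{x_3\in I\}$ lies in the set $W^*$ of all $x\in9B$ satisfying \eqref{near}, with a fixed constant.

We claim that $|W^*|\lesssim w\rho^2$. If $x\in W^*$, then by looking at the largest term in $\|\nabla P\|_x$ we find $G=\partial^\beta P$ and $i$ with $|G(x)|\lesssim w|\partial_iG(x)|\ne0$. By Lemma \ref{poly}, $x_i$ is then within $O(w)$ of a root of the restriction of $G$ to the line through $x$ in the $i$-th coordinate direction. For fixed $\beta$ and $i$, such points occupy length $O(w)$ on each of these lines. The claim follows by Fubini's theorem.

Now take $N$ of the tubes in (c), with $\kappa$-separated slopes, and put
$$
T^+:=\{x\in T:x_3\in I,\ |x_3-t_T|\ge\rho/4\}.
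$$
Then $T^+\subset W^*$ and $|T^+|\gtrsim w^2\rho$. If $T_1^+$ and $T_2^+$ meet at height $t$, then
$$
(t-t_{T_2})(u_{T_2}-u_{T_0})=(t-t_{T_1})(u_{T_1}-u_{T_0})+O(w),
$$
so $u_{T_2}$ lies within $O(\kappa)$ of a fixed line through $u_{T_0}$ and $u_{T_1}$. Thus, given $T_1$ and an integer $j\ge0$, only $O(1)$ such $T_2$ have $j\kappa\le|u_{T_2}-u_{T_1}|<(j+1)\kappa$. For these, $|T_1^+\cap T_2^+|\lesssim w^2\rho/(1+j)$. By Cauchy--Schwarz,
$$
(Nw^2\rho)^2\lesssim|W^*|\sum_{T_1,T_2}|T_1^+\cap T_2^+|\lesssim w\rho^2\cdot Nw^2\rho\log\kappa^{-1}.
$$
Hence $N\lesssim\kappa^{-1}\log\kappa^{-1}$.
\end{proof}

\section{Geometric background on the Legendre transform}\label{geo}

\subsection{Parametrizing by normals}
For a real function $\psi$ of $u\in\R^2$, put
$$
\xi_\psi(u):=\big(\nabla\psi(u),\,\psi(u)-u\cdot\nabla\psi(u)\big),\qquad E_\psi f(x):=\int f(u)e^{ix\cdot\xi_\psi(u)}\,du .
$$
Every graph with $\phi\in\mathcal H^M$ has this form. Indeed, $z\mapsto u:=-\nabla\phi(z)$ is bi-Lipschitz on $2\Sigma$, and the Legendre transform $\psi(u):=\phi(z)+u\cdot z$ satisfies
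\begin{equation}\label{legendre}
\nabla\psi(u)=z,\qquad D^2\psi(u)=-(D^2\phi(z))^{-1},\qquad\xi_\psi(u)=(z,\phi(z)).
\end{equation}
In particular, the transversality function $\Gamma_z(z_1,z_2)$ of \cite{BMV} is, up to sign, the second derivative of $\psi$ in the direction $u_2-u_1$.

The phase of $E_\psi$ is $(x'-x_3u)\cdot\nabla\psi(u)+x_3\psi(u)$. This has two consequences. First,
\begin{equation}\label{grad}
\nabla_u\big(x\cdot\xi_\psi(u)\big)=D^2\psi(u)(x'-x_3u),
\end{equation}
so that wave packets at $u$ have slope $u$. Second, let $\Lambda$ be an invertible matrix, let $c>0$, and put $\tilde\psi(v):=c^{-1}\psi(u_0+\Lambda v)$ and $\tilde f(v):=f(u_0+\Lambda v)$. Then
\begin{equation}\label{affine}
E_\psi f(x)=|\det\Lambda|\;E_{\tilde\psi}\tilde f\big(c\Lambda^{-1}(x'-x_3u_0),\,cx_3\big).
\end{equation}

\subsection{Rescaling}
Fix an integer $d\ge2$. We call $\psi$ \emph{normalized} if it is a real polynomial of degree at most $d$ with $\|D^2\psi(u)-H\|\le1/2$ for $|u|\le2$. Then $\nabla\psi$ is bi-Lipschitz on this disc. By the equivalence of norms on polynomials, all derivatives of $\psi$ of order at least two are $O(1)$ on any fixed bounded set.

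Fix also $\gamma\in(1,5/4)$. For $R\ge1$, let $\CC(R)$ be the least constant such that
$$
\int_B|E_\psi f|^{p_0}\le\CC(R)|F|^\gamma
$$
for all normalized $\psi$, all cubes $B$ of side $R$, all measurable $F\subset\Sigma$ and all $|f|\le\chi_F$. Trivially, $\CC(R)\lesssim R^3<\infty$.

\begin{lemma}\label{rescale}
Let $\psi$ be a real polynomial of degree at most $d$. Let $F\subset\Omega:=u_0+\Lambda\Sigma$, where $|u_0|+\|\Lambda\|\lesssim1$ and $J:=|\det\Lambda|>0$. Suppose that $\|\Lambda^tD^2\psi\,\Lambda\|\lesssim J$ on $\Omega$ and $-\det D^2\psi\gtrsim1$ on $F$. Then, for $|f|\le\chi_F$ and all cubes $B$ of side $R$,
$$
\int_B|E_\psi f|^{p_0}\lesssim J^{5/4-\gamma}\,\CC(R)|F|^\gamma .
$$
\end{lemma}

\begin{proof}
Suppose first that $u_0=0$ and $\Lambda$ is the identity. For $v_0\in F$ there is a matrix $\Lambda_0$ with $\|\Lambda_0^{\pm1}\|\lesssim1$ and $\Lambda_0^tD^2\psi(v_0)\Lambda_0=H$. The third derivatives of $\psi$ are bounded near $\Sigma$, so $s^{-2}\psi(v_0+s\Lambda_0v)$ is normalized for a small constant $s>0$. Cover $F$ by $O(1)$ of the sets $v_0+s\Lambda_0\Sigma$, split $f$ accordingly, and apply \eqref{affine} to each piece.

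In general, use \eqref{affine} with $c=J$. The Hessian of $\tilde\psi$ is bounded on $\Sigma$ and has the same determinant as that of $\psi$, so the first case applies to $\tilde\psi$. The map acting on $x$ has Jacobian $J^2$. Since $\|J\Lambda^{-1}\|=\|\Lambda\|$, it sends $B$ into $O(1)$ cubes of side $R$. We obtain the bound $J^{p_0-2}\CC(R)(|F|/J)^\gamma$.
\end{proof}

\subsection{Flat lines and strongly separated caps}
Let $\psi$ be normalized, and write $\xi:=\xi_\psi$. Fix an integer $K\ge10$, and partition $\Sigma$ into squares $\tau$ of side $1/K$, called \emph{caps}, with centers $u_\tau$. We consider lines $\ell=\{b+s\omega:s\in\R\}$ with $|\omega|=1$, $b\perp\omega$ and $|b|\le2$. Given $\ell$, put
$$
h(s):=\psi(b+s\omega),\qquad I_\tau:=\{s:|s-u_\tau\cdot\omega|\le1/K\}\subset[-2,2].
$$

\begin{defn}
The line $\ell$ is \emph{flat} if $|h''|\le1/K$ on $[-2,2]$. Two caps $\tau_1,\tau_2$ are \emph{strongly separated along $\ell$} if $\dist(I_{\tau_1},I_{\tau_2})\ge1/K$ and $|h''|\ge(5K)^{-d}$ on $I_{\tau_1}\cup I_{\tau_2}$.
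\end{defn}

\begin{lemma}\label{sums}
Let $\tau_1,\tau_2$ be strongly separated along $\ell$. For $j=1,2$, let $u_j$ and $v_j$ lie within $1/K$ of $u_{\tau_j}$ and within $\kappa$ of $\ell$. Then
$$
|u_1-v_1|+|u_2-v_2|\lesssim K^{d+1}\big(\kappa+|\xi(u_1)+\xi(u_2)-\xi(v_1)-\xi(v_2)|\big).
$$
\end{lemma}

\begin{proof}
Since $\xi$ is Lipschitz, projecting the four points to $\ell$ costs only $O(\kappa)$. So let $u_j=b+s_j\omega$ and $v_j=b+t_j\omega$, with $s_j,t_j\in I_{\tau_j}$. The bounded linear map $y\mapsto(y\cdot(\omega,0),-y\cdot(b,1))$ sends $\xi(b+s\omega)$ to
$$
\zeta(s):=\big(h'(s),\,sh'(s)-h(s)\big),\qquad\text{and}\qquad\zeta'(s)=h''(s)\,(1,s).
$$
As $h''$ has constant sign on $I_{\tau_j}$, we have $\zeta(s_j)-\zeta(t_j)=\lambda_j(1,r_j)$ with $r_j\in I_{\tau_j}$ and $|\lambda_j|\ge(5K)^{-d}|s_j-t_j|$. Since $|r_1-r_2|\ge1/K$, the sum of these two vectors has length $\gtrsim K^{-1}(|\lambda_1|+|\lambda_2|)$.
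\end{proof}

\section{The broad part}\label{broad}

\subsection{Definition of the broad part and the underlying family of blocks}
Choose a maximal $1/K$-separated set among the parameters $(b,\omega)$ of flat lines. For each chosen line, the caps whose centers lie within $5/K$ of it form a \emph{strip}. By maximality, the caps with centers within $2/K$ of any one flat line all belong to a single strip. A \emph{block} is a set of caps which is either a strip or consists of one cap.

\begin{lemma}\label{blocks}
{\rm(a)} Each cap belongs to at most $N_0$ blocks, where $N_0$ depends only on $d$.

{\rm(b)} If $F$ is contained in the union of the caps of one block, $|f|\le\chi_F$, and $B$ is a cube of side $R$, then
$$
\int_B|E_\psi f|^{p_0}\lesssim K^{\gamma-5/4}\,\CC(R)|F|^\gamma .
$$
\end{lemma}

\begin{proof}
Since the third derivatives of $\psi$ are bounded, the strip with parameters $(b,\omega)$ lies in a rectangle
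$$
\Omega=\{b+s\omega+t\omega^\perp:|s|\le2,\ |t|\le6/K\}
$$
on which $|\omega\cdot D^2\psi\,\omega|\lesssim1/K$. The eigenvalues of $D^2\psi(u_\tau)$ have opposite signs and moduli in $[1/2,3/2]$. So, if $\tau$ belongs to the strip, $\omega$ lies within $O(1/K)$ of one of the four unit null vectors of $D^2\psi(u_\tau)$. Also $b=u_\tau-(u_\tau\cdot\omega)\omega+O(1/K)$. This proves (a).

For (b), apply Lemma \ref{rescale}. For a strip, take $\Lambda$ with columns $2\omega$ and $6K^{-1}\omega^\perp$. For a cap, take $\Lambda$ to be $K^{-1}$ times the identity.
\end{proof}

Let $G=(G_\tau)_\tau$ be a complex vector indexed by the caps, with Euclidean norm $|G|$. For an integer $A\ge0$, define its \emph{broad part}
$$
\Br_AG:=\min_U\max_{\tau\notin U}|G_\tau| ,
$$
where $U$ runs over all unions of at most $A$ blocks, and an empty maximum is $0$. Clearly,
\begin{equation}\label{triangle}
\Br_AG\le|G|,\qquad\Br_{A+A'}(G+G')\le\Br_AG+\Br_{A'}G' .
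\end{equation}

\subsection{The geometric lemma}

\begin{lemma}\label{geometric}
There is an integer $A_0\ge1$, depending only on $d$, with the following property. If $\ell$ is a line, and $G_\tau=0$ unless $\dist(u_\tau,\ell)\le2/K$, then
$$
(\Br_{A_0}G)^4\le\sum|G_{\tau_1}G_{\tau_2}|^2,
$$
where the sum is over the pairs of caps which are strongly separated along $\ell$.
\end{lemma}

\begin{proof}
If $\ell$ is flat, $G$ is supported in one strip and the left side vanishes. Otherwise $|h''(s)|>1/K$ for some $s\in[-2,2]$. Among the caps with centers within $2/K$ of $\ell$, discard the $O(d)$ caps for which $I_\tau$ comes within $1/K$ of a complex root of $h''$. For the others, Lemma \ref{poly} gives $|h''|\ge(5K)^{-d}$ on $I_\tau$. Among these, choose $\tau_1$ with $|G_{\tau_1}|$ maximal, and discard the $O(1)$ caps with $\dist(I_\tau,I_{\tau_1})<1/K$. Every cap $\tau_2$ that remains is strongly separated from $\tau_1$ and satisfies $|G_{\tau_2}|^4\le|G_{\tau_1}G_{\tau_2}|^2$.
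\end{proof}

\section{Reduction to an estimate for the broad part}\label{red}

We let $E_\psi$ act on vectors componentwise. The following estimate is proved in Section \ref{proof}.

\begin{thm}\label{broadthm}
Let $\psi$ be normalized, $f\in L^\infty(\Sigma)$ and $\mathbf f:=(f\chi_\tau)_\tau$. If $B$ is a cube of side $R\ge1$ and $A\ge A_0\log_2R$, then for every $\ve>0$,
$$
\int_B(\Br_AE_\psi\mathbf f)^{p_0}\le C_\ve K^CR^\ve\|f\|_2^3\|f\|_\infty^{1/4}.
$$
Here $C$ depends only on $d$, and $C_\ve$ only on $d$ and $\ve$.
\end{thm}

\begin{proposition}\label{polycase}
For every $\ve>0$, we have $\CC(R)\lesssim_\ve R^\ve$.
\end{proposition}

\begin{proof}
Let $\psi$ be normalized, $|f|\le\chi_F$ with $F\subset\Sigma$, and $A:=\lceil A_0\log_2R\rceil$. Let $\Delta$ run over the non-empty intersections of blocks, and put $f_\Delta:=\sum_{\tau\in\Delta}f\chi_\tau$ and $F_\Delta:=F\cap\bigcup_{\tau\in\Delta}\tau$. By Lemma \ref{blocks}(a), each cap belongs to at most $2^{N_0}$ sets $\Delta$. Hence $\sum_\Delta|F_\Delta|^\gamma\lesssim|F|^\gamma$.

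Given $x$, let $U$ realize the minimum in $\Br_AE_\psi\mathbf f(x)$. More than $N_0$ blocks cannot have a cap in common. So, by inclusion--exclusion, $\sum_{\tau\in U}f\chi_\tau$ is a sum of at most $(A+1)^{N_0}$ terms $\pm f_\Delta$. Therefore
$$
|E_\psi f(x)|\le(A+1)^{N_0}\max_\Delta|E_\psi f_\Delta(x)|+4K^2\,\Br_AE_\psi\mathbf f(x).
$$
We raise this to the power $p_0$, replace the maximum by a sum, and integrate. By Lemma \ref{blocks}(b), Theorem \ref{broadthm} and $|F|^{3/2}\lesssim|F|^\gamma$,
$$
\CC(R)\le C(A+1)^{N_0p_0}K^{\gamma-5/4}\,\CC(R)+C_\ve K^CR^{\ve/2}.
$$
As $\gamma<5/4$, we can choose $K\lesssim(\log2R)^{O(1)}$ so that the first term is at most $\CC(R)/2$. Since $\CC(R)$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $R$ is large, that $B=[0,R]^3$, and that $M$ is the least integer $\ge3+6/\ve$. Put $d:=M-1$ and $\eta:=\ve/3$, and choose $\gamma\in(1,5/4)$ with $p_0/\gamma<q$.

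By \eqref{legendre}, $\mathcal E_\phi f=E_\psi g$ with $\|g\|_q\lesssim\|f\|_q$. On a neighborhood of $\supp g$ of fixed width, the Legendre transform $\psi$ is uniformly bounded in $C^M$, and $-\det D^2\psi\gtrsim1$. Split $g$ into $O(R^{2\eta})$ pieces supported in squares of side $R^{-\eta}$. It suffices to show that $\|E_\psi g\|_{L^{p_0}(B)}\lesssim R^\eta\|g\|_q$ when $g$ is supported in one such square, with center $u_0$.

Let $\psi_0$ be the Taylor polynomial of $\psi$ of degree $d$ at $u_0$. On the square, $|\xi_\psi-\xi_{\psi_0}|\lesssim R^{-\eta d}\le R^{-2}$. Hence $|E_\psi g-E_{\psi_0}g|\lesssim R^{-1}\|g\|_1$ on $B$, which contributes $O(\|g\|_q)$. Lemma \ref{rescale} applies to $\psi_0$ with $\Omega=u_0+\Sigma$. Together with Proposition \ref{polycase}, it gives
$$
\|E_{\psi_0}g\|_{L^{p_0}(B)}\lesssim R^\eta|F|^{\gamma/p_0}
$$
whenever $F$ lies in the square and $|g|\le\chi_F$. If instead $\|g\|_q=1$, split $g$ according to the sets $\{|g|\le1\}$ and $\{2^k<|g|\le2^{k+1}\}$, $k\ge0$. The latter have measure at most $2^{-kq}$, and $\sum_k2^{k-kq\gamma/p_0}<\infty$.
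\end{proof}

\section{Proof of Theorem \ref{broadthm}}\label{proof}

Fix a normalized $\psi$ and write $E:=E_\psi$. We prove a version of Theorem \ref{broadthm} which is suited to induction. In this section $f=(f_\tau)_\tau$ is a vector-valued $L^2$ function. We call it \emph{$R$-admissible} if each $f_\tau$ is supported within $10R^{-1/2}$ of $\tau$. Put
$$
\|f\|_{(R)}^2:=\sup_V\frac1{|V|}\int_V|f|^2,
$$
where $V$ runs over all squares of side at least $R^{-1/2}$. This norm increases with $R$, and $\|f\|_2\lesssim\|f\|_{(R)}\le\|f\|_\infty$ for admissible $f$.

\begin{thm}\label{inductive}
Let $0<\ve<1$. If $B$ is a cube of side $R\ge1$, $f$ is $R$-admissible and $A\ge A_0\log_2R$, then
\begin{equation}\label{indest}
\Big(\int_B(\Br_AEf)^{p_0}\Big)^{2/3}\le C_\ve K^CR^\ve\|f\|_2^2\|f\|_{(R)}^{1/6},
\end{equation}
where $C$ depends only on $d$, and $C_\ve$ only on $d$ and $\ve$.
\end{thm}

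Theorem \ref{broadthm} follows on taking the power $3/2$.

Let $\delta\le1/4$ be a small absolute multiple of $\ve$. We shall choose integers $2\le D\le L$, then $R_0$, and finally $C_\ve$, all depending only on $d$ and $\ve$. If $R\le R_0K^4$, then \eqref{indest} follows from $|Ef|\lesssim\|f\|_2$, provided that $C\ge8$ and $C_\ve$ is large. So let $R>R_0K^4$ and $B=[0,R]^3$, and put
$$
w:=R^{1/2+\delta},\qquad\rho:=R/L,\qquad\kappa:=w/\rho=LR^{\delta-1/2}.
$$
By taking $R_0$ large, we make $K\kappa$ as small as we please.

\subsection{Wave packets}
Tile the plane by squares $\theta$ of side $R^{-1/2}$ with centers $u_\theta$, and keep those on which $f$ does not vanish. Let $0\le\eta_\theta\le1$ be a rescaled copy of a fixed bump function, equal to $1$ on $\theta$ and supported in $3\theta$. Expand $f\chi_\theta=\sum_kc_{\theta,k}e^{ik\cdot u}$ in a Fourier series on $3\theta$, where $k\in\frac{2\pi}3R^{1/2}\mathbb Z^2$. To $(\theta,k)$ we associate the tube $T$ with $u_T:=u_\theta$ and $a_T:=-D^2\psi(u_\theta)^{-1}k$, and we put
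$$
f_T:=c_{\theta,k}\,\eta_\theta(u)e^{ik\cdot u},\qquad m_T:=|3\theta|\,|c_{\theta,k}|^2 .
$$
Let $\T(\theta)$ be the set of tubes belonging to $\theta$. Their positions $a_T$ are $\gtrsim R^{1/2}$-separated, and
$$
f=\sum_Tf_T,\qquad\sum_{T\in\T(\theta)}m_T=\int_\theta|f|^2,\qquad|Ef_T|^2\lesssim R^{-1}m_T .
$$
If the $\tau$-component of $f_T$ is not zero, then $|u_T-u_\tau|\le1/K$.

\begin{lemma}\label{packets}
{\rm(a)} For any family $\T$ of these tubes, $f_\T:=\sum_{T\in\T}f_T$ is $R'$-admissible for all $R'\le R/2$. With absolute constants,
$$
\|f_\T\|_2^2\lesssim\sum_{T\in\T}m_T,\qquad\|f_\T\|_{(R)}\lesssim\|f\|_{(R)} .
$$
{\rm(b)} For $x\in B$, we have $\sum_{T\not\ni x}|Ef_T(x)|\lesssim_\delta R^{-10}\|f\|_2$.
\end{lemma}

\begin{proof}
(a) The supports grow by at most $3R^{-1/2}$, and $13<10\sqrt2$. By Parseval's identity, the part of $f_\T$ coming from $\theta$ has squared $L^2$ norm at most $\sum_{T\in\T\cap\T(\theta)}m_T\le\int_\theta|f|^2$. It is supported in $3\theta$, and these squares have bounded overlap.

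(b) Substitute $u=u_\theta+R^{-1/2}v$ in $Ef_T(x)$. By \eqref{grad}, the part of the phase which is linear in $v$ is $R^{-1/2}D^2\psi(u_\theta)(x'-a_T-x_3u_T)\cdot v$. The terms of higher order have bounded derivatives, since $|x|\lesssim R$. Integration by parts gives, for every $n$,
$$
|Ef_T(x)|\lesssim_nR^{-1/2}m_T^{1/2}\big(1+R^{-1/2}|x'-a_T-x_3u_T|\big)^{-n}.
$$
Now sum over $T\not\ni x$, using $m_T\le\|f\|_2^2$ and that there are $O(R)$ squares $\theta$.
\end{proof}

\subsection{The tangent tubes}
Let $P\ne0$ be a polynomial of degree at most $D$, with wall $W$. In this subsection, constants may depend on $D$, $L$ and $\delta$. The constants in the exponents $O(\delta)$ are absolute, and those in the exponents of $K$ depend only on $d$.

\begin{proposition}\label{tangent}
Let $B'\subset B$ be a cube of side $\rho$, and let $g$ be the sum of the $f_T$ with $T$ tangent in $B'$. Then
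$$
\int_{B'\cap W}(\Br_{A_0}Eg)^{p_0}\lesssim K^CR^{O(\delta)}\|f\|_2^3\|f\|_{(R)}^{1/4}.
$$
\end{proposition}

\begin{proof}
Tile $B'$ by congruent cubes $Q$ of side between $w/2$ and $w$. Fix a cube $Q$ which meets $W$. Let $\T_Q$ be the set of tubes which are tangent in $B'$ and meet $Q$, and put $G:=Ef_{\T_Q}$. On $Q$ we have $|Eg-G|\lesssim R^{-10}\|f\|_2$. By Lemma \ref{tubes}(b), the slopes of these tubes lie within $O(\kappa)\le1/K$ of a line $\ell$. Hence Lemma \ref{geometric} applies to $G(x)$ for every $x$.

Write $G_\tau=\sum_\theta G_{\tau,\theta}$ according to the families $\T(\theta)$. Each of these families contains $O(R^{2\delta})$ tubes of $\T_Q$, so
$$
|G_{\tau,\theta}|^2\lesssim R^{2\delta-1}\sum_{T\in\T_Q\cap\T(\theta)}m_T .
$$
Choose a function $\varphi_Q$ with $|\varphi_Q|\ge1$ on $Q$, $\|\varphi_Q\|_2^2\lesssim w^3$, and Fourier support in the ball of radius $1/w$ about the origin. Then $\varphi_QG_{\tau_1,\theta_1}G_{\tau_2,\theta_2}$ has Fourier support within $O(R^{-1/2})$ of $\xi(u_{\theta_1})+\xi(u_{\theta_2})$. Suppose that $\tau_1,\tau_2$ are strongly separated along $\ell$. By Lemma \ref{sums}, these supports overlap at most $O((K^{d+1}\kappa R^{1/2})^4)\lesssim K^CR^{4\delta}$ times as $\theta_1,\theta_2$ vary. Moreover, $|u_{\theta_1}-u_{\theta_2}|\ge1/K$ for all non-zero terms. Plancherel's theorem and Lemma \ref{geometric} now give
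\begin{equation}\label{onQ}
\int_Q(\Br_{A_0}G)^4\lesssim K^CR^{-1/2+O(\delta)}\sum_{\substack{T_1,T_2\in\T_Q\\|u_{T_1}-u_{T_2}|\ge1/K}}m_{T_1}m_{T_2}.
\end{equation}

We sum this over $Q$. Each pair $(T_1,T_2)$ occurs for only $O(K)$ cubes. For fixed $T_1$, the tubes $T_2$ which occur are among those in Lemma \ref{tubes}(c), with $T_0=T_1$. The tubes with slopes in a given disc of radius $\kappa$ have total mass $\sum m_T\lesssim\kappa^2\|f\|_{(R)}^2$. Therefore
$$
\sum_{T_2}m_{T_2}\lesssim\min\big\{\|f\|_2^2,\ \kappa\log(1/\kappa)\|f\|_{(R)}^2\big\}\lesssim R^{-1/10+O(\delta)}\|f\|_2^{8/5}\|f\|_{(R)}^{2/5},
$$
where we took a geometric mean with weights $4/5$ and $1/5$. Summing over $T_1$ and absorbing the error $Eg-G$ by \eqref{triangle}, we get
$$
\int_{B'\cap W}(\Br_{A_0}Eg)^4\lesssim K^CR^{-3/5+O(\delta)}\|f\|_2^{18/5}\|f\|_{(R)}^{2/5}.
$$
On the other hand, the substitution $z=\nabla\psi(u)$ and Plancherel's theorem in $x'$ give
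$$
\int_{B'}(\Br_{A_0}Eg)^2\le\int_{B'}|Eg|^2\lesssim R\|f\|_2^2 .
$$
Since $p_0=\frac58\cdot4+\frac38\cdot2$, H\"older's inequality finishes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{inductive}}
By induction, we may assume \eqref{indest} for all cubes of side at most $R/2$. For $X\subset B$ put
$$
\mathcal I(X):=\Big(\int_X(\Br_AEf)^{p_0}\Big)^{2/3},\qquad\text{and let}\qquad\Phi:=K^CR^\ve\|f\|_2^2\|f\|_{(R)}^{1/6}.
$$
We must show that $\mathcal I(B)\le C_\ve\Phi$. Below, $C_1$ denotes absolute constants, $C_2$ constants depending only on $D$, and $C_3$ constants depending only on $d,\ve,D,L$.

Apply Theorem \ref{partition} to $\mu=\chi_B(\Br_AEf)^{p_0}$, and let $W$ be the wall of the resulting polynomial $P$. Cut $B$ into $D^3$ cubes of side $R/D$, and let $X_i$ run over the intersections of one such cube with one cell, with $W$ removed. Cut $B$ also into $L^3$ cubes $B_j$ of side $\rho$, and put $Y_j:=B_j\cap W$. We have $\int_X\mu=\mathcal I(X)\,(\int_X\mu)^{1/3}$ and $\int_{X_i}\mu\lesssim D^{-3}\int\mu$. Summing over the $X_i$ and $Y_j$, and dividing by $(\int\mu)^{1/3}$, gives
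\begin{equation}\label{split}
\mathcal I(B)\le\frac{C_1}D\sum_i\mathcal I(X_i)+\sum_j\mathcal I(Y_j).
\end{equation}

\smallskip\noindent\textbf{The cells.}
Let $f_i$ be the sum of the $f_T$ with $T\cap X_i\ne\emptyset$. We claim that each tube meets only $O(D)$ sets $X_i$. If $x\in T\setminus W$, then $x$ and $l_T(x_3)$ lie in the same cell. In this case $P\circ l_T$ has at most $D$ zeros. These zeros and the horizontal planes of the grid cut $[0,R]$ into at most $2D$ intervals. Over each of them the axis stays in one cell, and $T$ meets $O(1)$ cubes. This proves the claim.

Hence $\sum_i\|f_i\|_2^2\le C_1D\|f\|_2^2$. On $X_i$ we have $Ef=Ef_i+O(R^{-10}\|f\|_2)$. By \eqref{triangle}, Lemma \ref{packets} and the induction hypothesis at scale $R/D$,
\begin{equation}\label{cells}
\frac1D\sum_i\mathcal I(X_i)\le C_1D^{-\ve}C_\ve\Phi+C_3\Phi .
\end{equation}

\smallskip\noindent\textbf{The wall.}
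Let $f_j^{\rm tr}$ and $f_j^{\rm tan}$ be the sums of the $f_T$ with $T$ transversal, respectively tangent, in $B_j$. By \eqref{triangle} and Lemma \ref{packets}(b), on $Y_j$ we have
$$
\Br_AEf\le\Br_{A-A_0}Ef_j^{\rm tr}+\Br_{A_0}Ef_j^{\rm tan}+O(R^{-10}\|f\|_2).
$$
Since $A-A_0\ge A_0\log_2\rho$, the induction hypothesis at scale $\rho=R/L$ applies to the first term. Lemma \ref{tubes}(a) gives $\sum_j\|f_j^{\rm tr}\|_2^2\le C_2\|f\|_2^2$. The second term is controlled by Proposition \ref{tangent}, where $R^{O(\delta)}\le R^\ve$ by the choice of $\delta$. Thus
\begin{equation}\label{wall}
\sum_j\mathcal I(Y_j)\le C_2L^{-\ve}C_\ve\Phi+C_3\Phi .
\end{equation}

Together, \eqref{split}, \eqref{cells} and \eqref{wall} yield
$$
\mathcal I(B)\le\big(C_1D^{-\ve}+C_2L^{-\ve}\big)C_\ve\Phi+C_3\Phi .
$$
Choose $D$ and then $L$ so that the bracket is at most $1/2$. Then fix $R_0$, and take $C_\ve\ge2C_3$ large enough to cover also the case $R\le R_0K^4$. This closes the induction. \qed

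\appendix
\section{Removing the factor $R^\ve$}

The following lemma is due to Tao \cite[Theorem 1.2]{Tao}; the off-diagonal case is in \cite[Theorem 5.3]{Kim}. It is used in \cite{BMV} and \cite{GO} as well. We recall the argument because we need it uniformly and with finite smoothness.

\begin{lemma}\label{removal}
Let $2\le q\le p_0<p_1$. There is $\ve=\ve(p_1)>0$ such that, for $\phi\in\mathcal H^{10}$, the estimate \eqref{localest} for all $R$, $B$ and $f$ as in Theorem \ref{local} implies $\|\mathcal E_\phi f\|_{p_1}\le C\|f\|_q$ for $f\in L^q(\Sigma)$. The constant $C$ depends only on $p_1$, $q$ and the constant in \eqref{localest}.
\end{lemma}

\begin{proof}
Let $\|f\|_q=1$ and $G:=\mathcal E_\phi f$.

\emph{Sparse balls.} Let $R\ge30$, and let $x_1,\dots,x_n$ be $R^3$-separated, with $n\le R$. We claim that
\begin{equation}\label{sparse}
\sum_j\int_{B(x_j,R)}|G|^{p_0}\lesssim R^{\ve p_0}.
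\end{equation}
Take a Schwartz function $\varphi$ with $|\varphi|\ge1$ on the unit ball and $\hat\varphi$ supported in that ball. Put $\varphi_j:=\varphi((\cdot-x_j)/R)$ and $G_j:=\varphi_jG$. Then
\begin{equation}\label{orth}
\Big(\sum_j\|\hat G_j\|_r^r\Big)^{1/r}\lesssim R^{1/r'}\|f\|_r,\qquad2\le r\le\infty .
\end{equation}
For $r=\infty$ this is clear. For $r=2$, let $S_jf:=\varphi_j\mathcal E_\phi(af)$, where $a$ is a real smooth cutoff equal to $1$ on $\Sigma$ and supported in $\frac32\Sigma$. Plancherel's theorem gives $\|S_jS_j^*\|\lesssim R$. By stationary phase, $|\mathcal E_\phi(a^2)(x)|\lesssim(1+|x|)^{-1}$, so $S_jS_k^*$ has Hilbert--Schmidt norm $O(1)$ for $j\ne k$. Schur's test gives the case $r=2$, and interpolation gives the rest.

Now $G_j(x)$ is a constant multiple of $\int_{|s|\lesssim1/R}e^{isx_3}\mathcal E_\phi g_{j,s}(x)\,ds$, where $g_{j,s}(z):=\hat G_j(z,\phi(z)+s)$ is supported in $\frac32\Sigma$. By \eqref{localest} and H\"older's inequality, $\|G_j\|_{L^{p_0}(B(x_j,R))}\lesssim R^{\ve-1/q'}\|\hat G_j\|_q$. As $q\le p_0$, \eqref{orth} implies \eqref{sparse}.

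\emph{Covering.} Fix an integer $k>2$ with $p_0/(1-2/k)<p_1$, and put $\ve:=(k4^kp_0)^{-1}$. Let $X\subset\R^3$ have $N$ points, and put $R_i:=(30N)^{4^i}$. Assign $x\in X$ to $X_i$ if $i$ is the least index in $\{1,\dots,k\}$ with $\#(X\cap B(x,R_i))\le N^{i/k}$. Then $\#(X\cap B(x,R_{i-1}))\ge N^{(i-1)/k}$. So, in a maximal $2R_{i-1}$-separated subset of $X_i$, at most $N^{1/k}$ points lie within $R_i-R_{i-1}$ of any given one. This subset therefore splits into at most $N^{1/k}$ families which are $(3R_{i-1})^3$-separated. Applying \eqref{sparse} to each family, with $R=3R_{i-1}$, we get
$$
\int_{X+B(0,1)}|G|^{p_0}\lesssim N^{1/k}R_k^{\ve p_0}\lesssim N^{2/k}.
$$

\emph{Level sets.} Since $\hat G$ has bounded support, $|G|^{p_0}\lesssim|G|^{p_0}*(1+|\cdot|)^{-4}$. Applying the last estimate to the integer translates of $X$ gives $\sum_{x\in X}|G(x)|^{p_0}\lesssim N^{2/k}$ whenever $X$ is $1$-separated. Thus a $1$-separated subset of $\{|G|>\lambda\}$ has $O(\lambda^{-p_0/(1-2/k)})$ points, and the measure of this level set obeys the same bound. As $|G|\lesssim1$, we conclude that $\|G\|_{p_1}\lesssim1$.
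\end{proof}

\end{document}
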